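\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent\textbullet\,\textit{#1}}

\title{Blow-up vs.\ global existence for the field-road system:\\
an exact criterion for local and non-local roads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Fujita problem for the field-road system in dimension $N\ge2$, with reactions
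$v^{1+p}$ in the field and $u^{1+q}$ on the road. Dispersal on the road is given by an arbitrary
symmetric L\'evy operator, possibly with transport. We obtain a necessary and sufficient condition
for the existence of positive global solutions. It is explicit in the symbol of the operator and
decides all critical cases. For the classical model, the critical exponents are $p=2/N$ and
$q=1/N$, and both lead to blow-up. A fractional road of order $\alpha$ changes them if and only if
$\alpha<1$. They then become $p=2/(N+1-\alpha)$ and $q=\alpha/(N-1+\alpha)$, and the first one
belongs to the global existence regime. The same criterion decides the hair trigger effect.
\end{abstract}

\noindent\textbf{MSC2020:} 35K57, 35B44, 35B33, 35R11, 92D25.

\section{Introduction}

The object of this paper is the semi-linear field-road system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_t v=\Delta v+\kappa_1v^{1+p}, & t>0,\ x\in\R^n,\ y>0,\\
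-\partial_yv|_{y=0}=\mu u-\nu v|_{y=0}, & t>0,\ x\in\R^n,\\
\partial_tu=\cL u-\mu u+\nu v|_{y=0}+\kappa_2u^{1+q}, & t>0,\ x\in\R^n,\\
(u,v)|_{t=0}=(u_0,v_0).
\end{array}\right.
\end{equation}
The field $\Omega=\R^n\times(0,\infty)$ has dimension $N=n+1\ge2$, and its diffusivity has been
scaled to $1$. The constants $\mu,\nu,p,q$ are positive, and $\kappa_1,\kappa_2\in\{0,1\}$. The
data are non-negative, bounded, integrable, and not both trivial. The road operator is defined by
\begin{equation}\label{symbol}
\widehat{\cL f}(\xi)=(-\psi(\xi)+ib\cdot\xi)\hat f(\xi),\qquad
\psi(\xi)=\xi\cdot D\xi+\int_{\R^n}(1-\cos\xi\cdot z)\,J(dz),
\end{equation}
where $b\in\R^n$, $D$ is a non-negative symmetric matrix, and $J$ is any non-negative symmetric
measure with $\int\min(1,|z|^2)J(dz)<\infty$. This covers Laplacians, fractional Laplacians and
convolution operators, including anisotropic and degenerate ones. We ask when \eqref{sys} has a
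global solution, and when all its solutions blow up in finite time.

\medskip
For the equation $\partial_tv=\Delta v+v^{1+p}$ in $\R^N$, this question goes back to Fujita
\cite{Fuj}. Together with \cite{Hay,KST,AW,Wei}, his work shows that blow-up is systematic exactly
when $p\le2/N$. In population dynamics, the same threshold tells whether every small population
with growth rate $v^{1+p}(1-v)$ invades, which is the hair trigger effect \cite{AW}. The threshold
becomes $\alpha/N$ for a fractional Laplacian of order $\alpha$ \cite{Sug}, and Alfaro \cite{Alf}
related it to the tails of a convolution kernel. In a half-space, it equals $2/(N+1)$ under the
Dirichlet condition (see \cite{LM}, and \cite{AK} for non-local diffusion), and $1/N$ when the
source is a boundary flux \cite{DFL}. The half-space with a dynamical boundary condition was treated
by Ishige, Katayama and Kawakami \cite{IKK}.

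The field-road model is due to Berestycki, Roquejoffre and Rossi \cite{BRR1}. It was later equipped
with transport and reaction on the road \cite{BRR2}, with a fractional road \cite{BCRR}, and with a
convolution road \cite{BRR3}. These papers measure how the road speeds up an invasion of KPP type.
Whether the road affects the \emph{success} of an invasion with degenerate growth is a Fujita
problem. Two works prepared the ground for it. Alfaro, Ducasse and Tr\'eton \cite{ADT} computed the
fundamental solution of the classical linear model and estimated its decay. Tr\'eton \cite{Tre} then
pointed out that no Fujita-type result was available for the field-road system. As a simpler model
with the same kind of coupling, he studied the Heat exchanger, made of two exchanging copies of
$\R^N$, and found the exponent $2/N$, leaving the critical case aside.

\medskip
We answer the question for \eqref{sys}, for all parameters and all operators \eqref{symbol}. The
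answer is not an integral test alone. A road with very long jumps removes individuals from the
region where they are concentrated, and so acts as a partly absorbing boundary, although no mass is
lost. This places the exponent of the field between the Dirichlet value $2/(N+1)$ and the Neumann
value $2/N$. It can also move the critical case to the side of global existence. Such a behavior is
known for equations with a fractional time derivative \cite{CQW}.

The usual super-solution, a bounded function of time multiplied by a linear solution
\cite{Wei,Tre}, cannot reach these critical cases. Our approach is to sort individuals by the time
they have spent on the road, and to give each class its own amplification factor. For a general
symbol, the existence of suitable factors rests on a fact of additive combinatorics: the sublevel
sets of $\psi$ can have non-integer dimension at only a few scales (Lemma \ref{weights}).

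\medskip
Section \ref{S2} contains the statements. The linear system is studied in Section \ref{S3}. Global
solutions are built in Section \ref{S4}, blow-up is proved in Section \ref{S5}, and the hair trigger
effect is deduced in Section \ref{S6}.

\section{Notations and main results}\label{S2}

The letters $c,C$ denote positive constants that may depend on $N,\mu,\nu,\cL,p,q$, and in
Section \ref{S5} on the datum. We write $B(r)$ for the closed ball of $\R^n$ with center $0$ and
radius $r$, $G_t$ for the heat kernel of $\R^n$, and $P_s$ for the probability measure such that
$e^{s\cL}f=P_s*f$. Functions and measures on $\R\times\R^n$ are convolved in $(t,x)$, with $y$ as a
parameter. The symbol $\psi$ is continuous and even, $\psi(0)=0$, and $\sqrt\psi$ is subadditive.
The last property follows from $1-\cos\theta=\frac12|1-e^{i\theta}|^2$ and Minkowski's inequality.

For $R\ge1$ and $0<\ell\le R$, we set
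\[
V(R,\ell):=\big|\{\xi\in\R^n:\ |\xi|\le1/R,\ \psi(\xi)\le1/\ell\}\big|,\qquad
\rho(R,\ell):=\frac{\ell}{R^2}V(R,\ell),
\]
\[
H(R):=\int_0^R\rho(R,\ell)\frac{d\ell}{\ell}
=\frac1{R^2}\int_{|\xi|\le1/R}\min\Big(R,\frac1{\psi(\xi)}\Big)d\xi .
\]
One may think of $\rho(R,\ell)$ as the peak density, at time $R^2$, of the individuals who have
spent a time of order $\ell$ on the road. Note that $cR^{-N-1}\le H(R)\le CR^{-N}$. Our criterion
has one condition for the road,
\begin{equation}\tag{R}\label{R}
\int_1^\infty\rho(R,R)^q\,dR<\infty,
\end{equation}
and three for the field:
\begin{gather}
p>\frac2{N+1},\tag{F1}\label{F1}\\
\int_1^\infty\!\!\int_1^R\rho(R,\ell)^p\,d\ell\,dR<\infty,\tag{F2}\label{F2}\\
\sup_{R\ge1}R^2H(R)^p<\infty.\tag{F3}\label{F3}
\end{gather}

\subsection{The linear problem}

For $a>0$, the Poisson kernel of the heat equation in $\Omega$ is
\[
\cP_a(t,x):=k_a(t)G_t(x),\qquad
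k_a(t):=\frac{a}{\sqrt{4\pi}\,t^{3/2}}\,e^{-a^2/4t}\,\mathbf 1_{t>0}.
\]
It is a probability density on $\R\times\R^n$, and $\cP_a*\cP_{a'}=\cP_{a+a'}$. We let $\cP_0$ be
the Dirac mass at the origin. Let $T_t$ be the heat semigroup of $\Omega$ with the Robin condition
$\partial_yv=\nu v$. Its kernel is the Dirichlet heat kernel plus $K_{y+y'}(t,x-x')$, where
\[
K_y:=\int_0^\infty e^{-\nu a}\,\cP_{y+a}\,da .
\]
In particular, $\nu K_y$ is a probability density.

Solutions are understood in the mild sense. With sources $F$ in the field and $g$ on the road, and
with $u$ extended by $0$ to negative times, this means
\begin{equation}\label{mild}
\begin{aligned}
v(t)&=T_tv_0+\int_0^tT_{t-s}F(s)\,ds+\mu(K_y*u)(t),\\
u(t)&=e^{-\mu t}P_t*u_0+\int_0^te^{-\mu(t-s)}P_{t-s}*\big(\nu v|_{y=0}+g\big)(s)\,ds .
\end{aligned}
\end{equation}
We use the following standard consequences of Picard iteration. For $F=g=0$, \eqref{mild} defines a
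positive, strongly continuous semigroup $S_t$ on $L^1(\R^n)\times L^1(\Omega)$. It preserves the
total mass. It is bounded in $L^\infty$, because $(u,v)=(\nu,\mu)$ is stationary. Problem
\eqref{sys} has a unique maximal solution, which is continuous in $L^1$ and satisfies Duhamel's
formula for $S_t$. This solution stays below every non-negative super-solution, and it is global
unless its $L^\infty$ norm blows up.

We now solve the linear system. Put $\cE:=\int_0^\infty e^{-\mu s}\,\delta_s\otimes P_s\,ds$.
Eliminating $v$ from \eqref{mild} gives an equation of the form $u=\cE*(\sigma+\mu\nu K_0*u)$, where
$\sigma$ collects the data and the sources. Hence $u=\cU*\sigma$, with
\begin{equation}\label{U}
\cU:=\sum_{m\ge0}\cE^{*(m+1)}*(\mu\nu K_0)^{*m}
=\int_0^\infty\E[\cP_{\Lambda_s}]*(\delta_s\otimes P_s)\,ds .
\end{equation}
Here $\Lambda_s$ is the sum of a Poisson$(\mu s)$ number of independent exponential variables of
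rate $\nu$. The second equality comes from
$\cE^{*(m+1)}=\int_0^\infty e^{-\mu s}\frac{s^m}{m!}\,\delta_s\otimes P_s\,ds$. The variable $s$
is the time spent on the road.

Bold letters are reserved for one reference solution. Let
$\varphi(t,x):=e^{-t-|x|}\mathbf 1_{t>0}$ and
\begin{equation}\label{layers}
\bu_s:=\E[\cP_{\Lambda_s}]*(\delta_s\otimes P_s)*\varphi,\qquad
\bv_s:=\mu K_y*\bu_s,\qquad
(\bu,\bv):=\int_0^\infty(\bu_s,\bv_s)\,ds .
\end{equation}
Then
\begin{equation}\label{ref}
\bu=\cE*(\varphi+\nu\bv|_{y=0}),\qquad \bv=\mu K_y*\bu .
\end{equation}
Thus $(\bu,\bv)(t)=\int_0^tS_{t-s}(\varphi(s),0)\,ds$, which is bounded in $L^1\cap L^\infty$. We
also write $\cT F(t):=\int_{-\infty}^tT_{t-s}F(s)\,ds$.

\begin{theorem}[Asymptotic behavior of the diffusive field-road system]\label{lin}
For every operator \eqref{symbol}, the following statements hold.
\begin{enumerate}
\item[(i)] $\|\bu(t)\|_\infty+\|\bv(t)\|_\infty\le CH(\sqrt t)$ for all $t\ge1$.
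\item[(ii)] Under \eqref{R}, $\bu\in L^{1+q}(\R\times\R^n)$.
\item[(iii)] Under \eqref{F2}, $\bv\in L^{1+p}(\R\times\Omega)$.
\item[(iv)] Under \eqref{F1} and \eqref{F3}, $\cT(\bv^{1+p})\le C\bv$ pointwise.
\end{enumerate}
\end{theorem}

The main point is (iv), since \eqref{F3} allows $\int^\infty\|\bv(t)\|_\infty^p\,dt$ to diverge.

\subsection{The semi-linear problem}

\begin{theorem}[Possible global existence]\label{glob}
Assume \eqref{F1}, \eqref{F2} and \eqref{F3} if $\kappa_1=1$, and assume \eqref{R} if $\kappa_2=1$.
Then all sufficiently small data supported in a given bounded set produce global solutions of
\eqref{sys}. These solutions tend to $0$ uniformly as $t\to\infty$.
\end{theorem}

\begin{theorem}[Systematic blow-up]\label{blow}
If the assumptions of Theorem \ref{glob} are not met, then every non-trivial non-negative solution
of \eqref{sys} blows up in finite time.
\end{theorem}

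\begin{corollary}[Critical exponents of the usual roads]\label{expo}
In the two situations below, \eqref{sys} has a non-trivial global solution if and only if each
reaction that is present satisfies the condition in its column.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{l|c|c}
\text{symbol as }\xi\to0&\text{field }(\kappa_1=1)&\text{road }(\kappa_2=1)\\ \hline
\psi(\xi)=O(|\xi|)&p>\dfrac2N&q>\dfrac1N\\
\psi(\xi)\asymp|\xi|^\alpha,\ 0<\alpha<1&p\ge\dfrac2{N+1-\alpha}&q>\dfrac{\alpha}{N-1+\alpha}
\end{array}
\]
\end{corollary}

\begin{proof}
In the first situation, $\rho(R,\ell)\asymp\ell R^{-N-1}$. So \eqref{R} reads $q>1/N$, and
\eqref{F2} reads $p>2/N$, which implies \eqref{F1} and \eqref{F3}.

In the second one, $V(R,\ell)\asymp\min(R^{-n},\ell^{-n/\alpha})$ for large $R$. Hence
$\rho(R,R)\asymp R^{-1-n/\alpha}$ and $H(R)\asymp R^{\alpha-N-1}$. This identifies \eqref{R} and
\eqref{F3}, and \eqref{F3} implies \eqref{F1}. Under \eqref{F3} we also have
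$\rho(R,\ell)^p\le CR^{-2}(R^\alpha/\ell)^\gamma$ for some $\gamma\in(0,1)$. The inner integral in
\eqref{F2} is then $O(R^{-1-\gamma(1-\alpha)})$, so \eqref{F2} holds.
\end{proof}

\begin{corollary}[Hair trigger effect]\label{hair}
Consider the field-road system with reaction $v^{1+p}(1-v)$ in the field and none on the road, and
non-trivial data with $0\le u_0\le\nu/\mu$ and $0\le v_0\le1$. All such solutions converge locally
uniformly to $(\nu/\mu,1)$ if and only if at least one of \eqref{F1}, \eqref{F2}, \eqref{F3} fails.
Otherwise, small compactly supported populations go extinct.
\end{corollary}

\begin{remarks}[on Theorems \ref{glob} and \ref{blow}]\

\step{The classical model.} The first line of the table contains the Laplacian with any
diffusivity and any transport. It also contains the fractional Laplacians of order $\alpha\ge1$, and
all symmetric convolution kernels with a finite first moment.

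\step{Decay rate versus blow-up rate.} For a general road, \eqref{F3} fails if $p<p_F$, and the
three field conditions hold if $p>p_F$, where
\[
\frac1{p_F}=\liminf_{R\to\infty}\frac{\log(1/H(R))}{\log R^2}\in\Big[\frac N2,\frac{N+1}2\Big].
\]
So the exponent of the field obeys the balance between decay and ODE blow-up described in
\cite{Tre}. The exponent of the road does not: in the classical model, $\bu$ decays like
$t^{-N/2}$, but the threshold is $1/N$.

\step{Comparison with the whole space.} In $\R^N$, every order $\alpha<2$ lowers the Fujita
exponent, and the critical case leads to blow-up \cite{Sug}. A road has no such effect for
$1\le\alpha\le2$. For $\alpha<1$ it lowers $p_F$, and global solutions exist at $p=p_F$.
\end{remarks}

\section{Asymptotic behavior of the field-road system}\label{S3}

For integers $0\le k\le i$, put $V_{ik}:=V(2^i,2^k)>0$ and $\rho_{ik}:=2^{k-2i}V_{ik}$. Since
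$\psi$ is continuous and vanishes at $0$,
\begin{equation}\label{ball}
|B(2^{-i})|\le CV_{i0}\qquad\text{for all }i\ge0,
\end{equation}
and $V_{i0}=V_{i1}$ for large $i$. As $V$ is non-increasing in both variables,
\begin{equation}\label{dyadic}
\eqref{R}\iff\sum_i2^i\rho_{ii}^q<\infty,\qquad
\eqref{F2}\iff\sum_i\sum_{k\le i}2^{i+k}\rho_{ik}^p<\infty,\qquad
\sum_{k\le i}\rho_{ik}\le CH(2^i).
\end{equation}
We set $w_{ik}:=4^{i/p}\rho_{ik}$. Condition \eqref{F3} then gives
$\sup_i\sum_{k\le i}w_{ik}<\infty$.

We first prove the combinatorial lemma behind Theorem \ref{lin}(iv). It turns this bound at each
time scale $i$ into a bound summed over all time scales. Sums of sublevel sets of a symbol appear in
Hal\'asz's work on concentration functions \cite{Hal}. The principle that a set of fractional
dimension must grow under addition is familiar from Hochman's inverse theorem \cite{Hoc}. The
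statement we need has a direct proof.

\begin{lemma}[Choice of weights]\label{weights}
Let $\frac2{N+1}<p\le\frac2N$ and assume \eqref{F3}. There are numbers $\pi_{ik}>0$, for
$0\le k\le i$, such that
\[
\sup_i\sum_{k\le i}\pi_{ik}<\infty\qquad\text{and}\qquad
\sup_k\sum_{i\ge k}\Big(\frac{w_{ik}}{\pi_{ik}}\Big)^p<\infty .
\]
\end{lemma}

\begin{proof}
If $p=2/N$, then $w_{ik}\le C2^{k-i}$, and we take $\pi_{ik}=2^{(k-i)/2}$. Otherwise,
\[
w_{ik}=2^{\beta i+k}V_{ik},\qquad\text{with }\beta:=\frac2p-2\in(n-1,n).
\]
Fix $\theta\in(0,1)$ such that $n-1+2\theta\le\beta\le n-3\theta$, and define
\[
\pi_{ik}:=\sum_{0\le k'\le i'}2^{-\theta(|i-i'|+|k-k'|)}\,w_{i'k'}\ \ge\ w_{ik}.
\]
The first required bound follows from \eqref{F3}. For the second one, fix $k$ and
$\eta\in(0,\frac12]$. Call $i\ge k$ \emph{good} if $w_{ik}\ge\eta\pi_{ik}$. We shall prove that
\begin{equation}\label{count}
\#\{\text{good indices}\}\le C\log(1/\eta),
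\end{equation}
with $C$ independent of $k$ and $\eta$. Taking $\eta=2^{-l}$ then gives
$\sum_i(w_{ik}/\pi_{ik})^p\le C\sum_{l\ge1}l\,2^{-p(l-1)}$, as desired.

Let $A(a):=\{\psi\le a^22^{-k}\}$. These sets are closed and symmetric, and
$A(a)+A(a')\subset A(a+a')$. Let $i$ be good, and put $\delta:=2^{-i}$ and
$A_i:=A(1)\cap B(\delta)$, so that $|A_i|=V_{ik}$. We claim that
\begin{equation}\label{growth}
|A(a)\cap B(r\delta)|\le C\eta^{-1}a^4r^\beta\max(r,1/r)^\theta\,|A_i|
\qquad\text{for }a\ge1,\ 0<r\le2^{i-k}.
\end{equation}
Indeed, let $i'=i-\lceil\log_2r\rceil\ge k$ and $k'=\max(0,k-\lceil2\log_2a\rceil)$. The left-hand
side is at most $CV_{i'k'}$, where we use \eqref{ball} if $k'=0$. Since $i$ is good,
$w_{i'k'}\le\eta^{-1}2^{\theta(|i-i'|+k-k')}w_{ik}$, and \eqref{growth} follows.

\step{Step 1: $A_i$ spreads in all directions.}
Suppose that $A_i$ lies within distance $\varepsilon\delta$ of a hyperplane, with
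$0<\varepsilon<1$. Then $A_i$ can be cut into at most $C\varepsilon^{1-n}$ pieces of diameter at
most $\varepsilon\delta$. Each piece lies in a translate of $A(2)\cap B(\varepsilon\delta)$. By
\eqref{growth},
\[
1\le C\eta^{-1}\varepsilon^{1-n+\beta-\theta}\le C\eta^{-1}\varepsilon^\theta .
\]
We fix $\varepsilon=c\eta^{1/\theta}$ so that this is impossible. We can then choose
$\xi_1,\dots,\xi_n\in A_i$, each at distance more than $\varepsilon\delta$ from the span of the
previous ones. For an integer $M\ge2$, the set
\[
X:=\{m_1\xi_1+\dots+m_n\xi_n:\ m_l\in\{0,\dots,M-1\}\}\subset A(nM)\cap B(nM\delta)
\]
consists of $M^n$ points at mutual distances more than $\varepsilon\delta$.

\step{Step 2: many points of $X$ are distinct modulo $A(2)$.}
Assume that $2^{i-k}\ge8nM$. Let $Y$ be a maximal subset of $A(2)\cap B(3nM\delta)$ whose points
are at mutual distances more than $2\delta$. The sets $\zeta+A_i$, for $\zeta\in Y$, are disjoint
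and lie in $A(3)\cap B(4nM\delta)$. Thus $\#Y\le C\eta^{-1}M^{\beta+\theta}$ by \eqref{growth}.

If $\xi,\xi'\in X$ and $\operatorname{dist}(\xi'-\xi,A(2))\le\delta$, then $\xi'-\xi$ is within
$3\delta$ of $Y$. For a given $\xi$, this leaves at most $C\varepsilon^{-n}\#Y$ choices of $\xi'$.
A greedy selection therefore produces $X_i\subset X$ such that
\begin{equation}\label{sep}
\operatorname{dist}(\xi'-\xi,A(2))>\delta\qquad\text{for all distinct }\xi,\xi'\in X_i,
\end{equation}
and $\#X_i\ge c\varepsilon^n\eta M^{n-\beta-\theta}\ge c\varepsilon^n\eta M^{2\theta}$. We now fix
$M$, independent of $i$ and $k$, with $\eta^{-1}\le M\le C\eta^{-C}$ and so large that
$\#X_i\ge M^\theta$.

\step{Step 3: the gains at different scales multiply.}
Let $L=\lceil\log_2(8nM)\rceil$. Consider good indices $i_1<\dots<i_m$ with $i_1\ge k+L$ and
$i_{l+1}\ge i_l+L$. Form all the sums $\xi^1+\dots+\xi^m$ with $\xi^l\in X_{i_l}$. If two choices
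first differ at rank $l$, then the later ranks change the difference of the two sums by at most
$\sum_{l'>l}2nM2^{-i_{l'}}\le2^{-i_l}$. By \eqref{sep}, this difference is not in $A(2)$.

Consequently, the translates of $A_{i_1}$ by these sums are pairwise disjoint. There are at least
$M^{\theta m}$ of them, and they lie in $A(mnM+1)\cap B(3nM2^{-i_1})$. Applying \eqref{growth} at
$i_1$, we find
\[
M^{\theta m}\le C\eta^{-1}(mM)^4M^{n}\le Cm^4M^{n+5}.
\]
Since $M\ge2$, this forces $m\le m_0$, with $m_0$ independent of $k$ and $\eta$. So there are at
most $(m_0+1)L$ good indices, which proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Set $Q(R,s):=\int_{|\xi|\le1/R}e^{-s\psi(\xi)}d\xi$, which is non-increasing in both variables. We
use a form of Esseen's concentration inequality:
\begin{equation}\label{esseen}
\|G_\tau*P_s\|_\infty\le C\max(1,R^2/\tau)^{n/2}\,Q(R,s).
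\end{equation}
To prove it, take a Schwartz function $\chi\ge0$ with $\chi(0)>0$ and $\hat\chi$ supported in
$B(1)$. The Gaussian $G_1$ is dominated by a combination of translates of $\chi$ with summable
non-negative coefficients. Scaling and Fourier inversion give the case $\tau=R^2$. The semigroup
property gives $\tau>R^2$, and the bound $G_\tau\le(R^2/\tau)^{n/2}G_{R^2}$ gives $\tau<R^2$.

\step{Estimates at a fixed road time, and proof of (i).}
The functions $\bu_s$ and $\frac\nu\mu\bv_s(\cdot,\cdot,y)$ vanish for $t<s$. For $t\ge s$, they
are averages, over a random $a\ge\Lambda_s$, of
\[
\int_0^{t-s}k_a(\tau)\,e^{-(t-s-\tau)}\,G_\tau*P_s*e^{-|\cdot|}\,d\tau,
\]
where $k_0$ is the Dirac mass at $0$. Let $t\ge1$. If $s\le t/4$, the part $\tau\le t/2$
contributes at most $e^{-t/4}$, and on the rest $k_a(\tau)\le Ct^{-1}e^{-a^2/8t}$. If $s>t/4$, the
whole integral is at most $\int_0^tk_a\le e^{-a^2/8t}$. Chernoff's bound
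$\mathbb P(\Lambda_s\le\mu s/2\nu)\le e^{-cs}$ gives $\E\,e^{-\Lambda_s^2/8t}\le2e^{-cs^2/t}$ for
$s\le t$. Hence
\begin{equation}\label{point}
\|\bu_s(t)\|_\infty+\|\bv_s(t)\|_\infty\le
C\Big(t^{-1}e^{-cs^2/t}\,\|G_{t/2}*P_s\|_\infty+e^{-ct}\Big)\mathbf 1_{s\le t}.
\end{equation}
Moreover, $\int_0^\infty k_{y+a}(\tau)\,dy\le(\pi\tau)^{-1/2}$, so that
\begin{equation}\label{mass}
\|\bv_s(t)\|_{L^1(\Omega)}\le C(1+t-s)^{-1/2}\qquad\text{for }s\le t.
\end{equation}
We integrate \eqref{point} in $s$, using \eqref{esseen} with $R=\sqrt t$ and
$\int_0^\infty e^{-cs^2/t-s\psi}ds\le C\min(\sqrt t,1/\psi)$. This proves (i), because
$te^{-ct}\le CH(\sqrt t)$.

\step{Dyadic classes.}
Let $I_0=(0,2)$ and $I_j=[2^j,2^{j+1})$ for $j\ge1$. Set
$(\bu^j,\bv^j):=\int_{I_j}(\bu_s,\bv_s)\,ds$. Splitting the ball according to the size of $\psi$,
and using \eqref{ball}, we get
\begin{equation}\label{QV}
Q(2^i,s)\le C\sum_{k\le m}e^{-2^{m-k-1}}V_{ik}\qquad\text{for }s\in I_j,\ m=\min(i,j).
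\end{equation}
We shall also use the following inequality, obtained by telescoping, for $r>0$ and a summable
sequence $a_j\ge0$:
\begin{equation}\label{tele}
\Big(\sum_ja_j\Big)^{1+r}\le(1+r)\sum_ja_j\Big(\sum_{j'\ge j}a_{j'}\Big)^r .
\end{equation}

\step{Proof of (ii).}
For $s\ge2$, \eqref{point} and \eqref{esseen} with $R=s$ give
$\sup_t\|\bu_s(t)\|_\infty\le Cs^{-2}Q(s,s)+Ce^{-cs}$. Therefore, for $j\ge1$,
\[
\sum_{j'\ge j}\bu^{j'}\le C2^{-j}Q(2^j,2^j)+Ce^{-c2^j}
\le C\max_{k\le j}4^{-(j-k)/q}\rho_{kk}+Ce^{-c2^j}.
\]
The last inequality uses \eqref{QV} and $V_{jk}\le V_{kk}=2^k\rho_{kk}$. The space-time integral of
$\bu^j$ is at most $C2^j$, and $\bu$ is bounded. So \eqref{tele} yields
\[
\iint\bu^{1+q}\le C+C\sum_j2^j\sum_{k\le j}4^{-(j-k)}\rho_{kk}^q\le C+C\sum_k2^k\rho_{kk}^q ,
\]
which is finite by \eqref{dyadic}.

\step{Proof of (iii) and (iv) for $p>2/N$.}
The function $K_y$ is the kernel of $T_t$ with its source point on the boundary, and
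$\bv^j=\mu K_y*\bu^j$ with $\bu^j\ge0$. It follows that
\begin{equation}\label{exc}
T_{t-s}\bv^j(s)\le\bv^j(t)\qquad\text{for }s\le t,
\end{equation}
and the same holds for $\bv$. If $p>2/N$, then (i) gives $\int_0^\infty\|\bv(t)\|_\infty^pdt<\infty$.
Now (iii) follows from the boundedness of the mass, and (iv) from \eqref{exc}. From here on, we
assume $p\le2/N\le1$.

\step{Proof of (iii) for $p\le2/N$.}
Let $t\in[4^i,4^{i+1})$ with $i\ge0$. By \eqref{point} and \eqref{esseen},
\[
\|\bv^j(t)\|_\infty\le
C2^{j}\Big(4^{-i}e^{-c4^{j-i}}\sup_{s\in I_j}Q(2^i,s)+e^{-c4^i}\Big)\mathbf 1_{j\le2i+2}.
\]
We insert \eqref{QV}. The resulting coefficient of $\rho_{ik}$ decays faster than any exponential
in $|j-k|$, so
\begin{equation}\label{W}
\|\bv^j(t)\|_\infty\le W_{ij}:=C\sum_{k\le i}4^{-|j-k|/p}\rho_{ik}+C2^{-j}e^{-c4^i}.
\end{equation}
We also have $\sum_{j'\le j}\|\bv^{j'}(t)\|_1\le C\min(1,2^{j-i})$. This follows from \eqref{mass}
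if $j\le i$, and from the boundedness of the total mass otherwise. Using \eqref{tele} and the
subadditivity of $a\mapsto a^p$, we obtain
\[
\int_\Omega\bv(t)^{1+p}\le C\sum_j\min(1,2^{j-i})W_{ij}^p
\le C\sum_{k\le i}2^{k-i}\rho_{ik}^p+Ce^{-c4^i}.
\]
Integrating in time and using \eqref{dyadic} proves (iii).

\step{Proof of (iv) for $p\le2/N$.}
With the weights of Lemma \ref{weights}, define for all $i,j\ge0$
\[
\Pi_{ij}:=\sum_{k\le i}2^{-|j-k|/p}\pi_{ik}+2^{-j}.
\]
Then $\sum_j\Pi_{ij}\le C$, and \eqref{W} gives
\begin{equation}\label{summed}
\sum_i4^i\Big(\frac{W_{ij}}{\Pi_{ij}}\Big)^p
\le C\sum_k2^{-|j-k|}\sum_{i\ge k}\Big(\frac{w_{ik}}{\pi_{ik}}\Big)^p+C\le C,
\end{equation}
uniformly in $j$. For $t\in[4^i,4^{i+1})$, H\"older's inequality yields
\[
\bv^{1+p}\le\Big(\sum_j\Pi_{ij}\Big)^p\sum_j\Pi_{ij}^{-p}(\bv^j)^{1+p}
\le\sum_ja_j(t)\,\bv^j,\qquad a_j(t):=C\Big(\frac{W_{ij}}{\Pi_{ij}}\Big)^p .
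\]
For $0<t<1$, the bound $\bv^{1+p}\le\sum_ja_j(t)\bv^j$ holds with $a_j(t):=C$. By \eqref{summed},
$\int_0^\infty a_j\le C$ uniformly in $j$. Finally, \eqref{exc} gives
\[
\cT(\bv^{1+p})(t)\le\sum_j\int_0^ta_j(s)\,T_{t-s}\bv^j(s)\,ds\le C\sum_j\bv^j(t)=C\bv(t).\qedhere
\]
\end{proof}

\section{Possible global existence}\label{S4}

Theorem \ref{lin}(iv) controls the individuals born in the field until they first enter the road.
By (ii) and (iii), the total mass that the two reactions feed into the road is finite. We absorb
this mass by averaging $(\bu,\bv)$ over translations in $(t,x)$.

\begin{proof}[Proof of Theorem \ref{glob}]
Put $Z:=\kappa_1\cT(\bv^{1+p})$ and
\[
\sigma:=\kappa_2\bu^{1+q}+\nu Z|_{y=0}
=\kappa_2\bu^{1+q}+\kappa_1\int_0^\infty\nu K_y*\bv^{1+p}(\cdot,\cdot,y)\,dy .
\]
By Theorem \ref{lin}, $Z\le C\bv$ and $\sigma\in L^1(\R\times\R^n)$.

\step{The averaging measure.}
We have $\varphi(t,x)\le e^2\varphi(t+\tau,x+z)$ whenever $0\le\tau\le1$ and $|z|\le1$. Up to the
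value of the constant, this property is preserved by sums, by positive powers, and by convolution
with non-negative measures. So it holds for $\sigma$. Averaging over $(\tau,z)$ gives
$\sigma\le C\varphi*\sigma(\cdot+1,\cdot)$. Hence $\sigma\le C\varphi*\omega$ for some probability
measure $\omega$ on $\R\times\R^n$. The probability measure $m:=\sum_{l\ge0}2^{-l-1}\omega^{*l}$
satisfies $m\ge\frac12\delta_{(0,0)}$ and $\omega*m\le2m$. In particular,
\begin{equation}\label{absorb}
m*\sigma\le C\,m*\varphi .
\end{equation}

\step{The super-solution.}
For $t\in\R$ and small $\varepsilon>0$, set
\[
\bar u:=\varepsilon\,m*\bu,\qquad\bar v:=\varepsilon\,m*\bv+(2\varepsilon)^{1+p}\,m*Z .
\]
By \eqref{ref}, we have $\bar v=\mu K_y*\bar u+\cT F$ and $\bar u=\cE*(\nu\bar v|_{y=0}+g)$, where
\[
F=\kappa_1(2\varepsilon)^{1+p}\,m*\bv^{1+p},\qquad
g=\varepsilon\,m*\varphi-\nu(2\varepsilon)^{1+p}\,m*Z|_{y=0}.
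\]
By the semigroup property, $(\bar u,\bar v)$ satisfies \eqref{mild} with these sources from any
initial time.

Since $Z\le C\bv$, we have $\bar v\le2\varepsilon\,m*\bv$ for small $\varepsilon$. Jensen's
inequality then gives $F\ge\kappa_1\bar v^{1+p}$. By Jensen's inequality again and \eqref{absorb},
\[
\kappa_2\bar u^{1+q}+\nu(2\varepsilon)^{1+p}\,m*Z|_{y=0}
\le C\varepsilon^{1+\min(p,q)}\,m*\sigma\le\varepsilon\,m*\varphi
\]
for small $\varepsilon$. That is, $g\ge\kappa_2\bar u^{1+q}$. Thus $(\bar u,\bar v)$ is a bounded
super-solution of \eqref{sys}.

At time $1$, it lies above $\frac\varepsilon2(\bu,\bv)(1)$, which has a positive lower bound on
every bounded set. By comparison, all data below $(\bar u,\bar v)(1)$ give global solutions.
Finally, Theorem \ref{lin}(i) and dominated convergence with respect to $m$ show that
$(\bar u,\bar v)(t)\to0$ uniformly.
\end{proof}

\section{Systematic blow-up}\label{S5}

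We assume that a non-trivial global solution exists, and derive the four conditions. Three of them
come from the next lemma, an integrated variant of an argument of Brezis and Cabr\'e \cite{BC}. The
fourth comes from Kaplan's method \cite{Kap}.

\begin{lemma}[Finite production]\label{prod}
Let $S_t$ be a strongly continuous semigroup of positive, integral-preserving operators on a space
$L^1(E)$. Let $f(z,a)=\kappa(z)a^{1+r(z)}$, where $\kappa\ge0$ and $r\ge r_0>0$ are bounded
measurable functions on $E$. Suppose that $w\in C([0,\infty),L^1(E))$ is non-negative, is bounded on
bounded time intervals, and satisfies $w(t)=S_tw_0+\int_0^tS_{t-s}f(w(s))\,ds$. Then
\[
\int_0^\infty\!\!\int_Ef(S_tw_0)\,dt\le\frac{\|w_0\|_1}{r_0}.
\]
\end{lemma}

\begin{proof}
Let $h(t):=S_tw_0\le w(t)$. For $0\le a\le a'$, define
\[
\Phi(a,a'):=\frac{a^{1+r_0}}{a'^{\,r_0}}
=\sup_{0\le\lambda\le1}\big[(1+r_0)\lambda^{r_0}a-r_0\lambda^{1+r_0}a'\big],\qquad\Phi(0,0):=0 .
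\]
This function is Lipschitz, so $I(t):=\int_E\Phi(h(t),w(t))$ is continuous. Since $\Phi$ is a
supremum of linear forms, $\Phi(S_\tau a,S_\tau a')\le S_\tau\Phi(a,a')$ for functions
$0\le a\le a'$ in $L^1(E)$.

As $\tau\to0^+$, we have $w(t+\tau)=S_\tau\big(w(t)+\tau f(w(t))\big)+o(\tau)$ in $L^1(E)$.
Therefore, with $h$ and $w$ evaluated at time $t$,
\[
I(t+\tau)\le\int_E\Phi(h,w+\tau f(w))+o(\tau)
=I(t)-r_0\tau\int_{\{w>0\}}\Big(\frac hw\Big)^{1+r_0}f(w)+o(\tau).
\]
The last integrand is at least $f(h)$. So the continuous function $I(t)+r_0\int_0^t\int_Ef(h)$ has a
non-positive upper right derivative, and is non-increasing. We conclude from $I\ge0$ and
$I(0)=\|w_0\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Let $(u,v)$ be a non-trivial global solution, and let $(u^\circ,v^\circ)(t):=S_t(u_0,v_0)$. We apply
Lemma \ref{prod} on the disjoint union of the road and the field, and obtain
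\begin{equation}\label{finite}
\kappa_1\int_0^\infty\!\!\int_\Omega(v^\circ)^{1+p}
+\kappa_2\int_0^\infty\!\!\int_{\R^n}(u^\circ)^{1+q}<\infty .
\end{equation}

\step{Step 1: lower bounds for the linear solution.}
By \eqref{mild} and \eqref{U}, we have $u^\circ\ge\cU*\sigma_0$ and $v^\circ\ge\mu K_y*u^\circ$ for
some non-zero, compactly supported measure $\sigma_0\ge0$. Let $\gamma_{R,s}$ be the probability
density on $\R^n$ with Fourier transform $e^{-R^2|\xi|^2/4-s\psi(\xi)}$.

Take $R$ large, $t\in[R^2,4R^2]$, $s\le R$ and $(t',x')\in\operatorname{supp}\sigma_0$. Then
$\tau:=t-t'-s$ belongs to $[R^2/2,4R^2]$. Hence $k_a(\tau)\ge cR^{-2}$ for $a\asymp R$, and
$G_\tau(\cdot+z)\ge cG_{R^2/4}$ for $|z|\le CR$. The latter bound absorbs the shifts by $x'$ and by
$sb$. With probability at least $\frac12$, we have $\Lambda_s\le CR$, and also
$\Lambda_s\ge cR$ if $s\ge R/2$. Formula \eqref{U} therefore gives
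\begin{equation}\label{low}
u^\circ(t,x)\ge\frac c{R^2}\int_{R/2}^R\gamma_{R,s}(x)\,ds,\qquad
v^\circ(t,x,y)\ge\frac c{R^2}\int_0^R\gamma_{R,s}(x)\,ds\quad\text{for }R\le y\le3R .
\end{equation}
If moreover $|x|\le R$, the shift by $x$ can be absorbed too. Fourier inversion then yields
\begin{equation}\label{lowH}
v^\circ(t,x,y)\ge\frac c{R^2}\int_0^R\gamma_{R,s}(0)\,ds\ge cH(R)
\qquad\text{for }|x|\le R,\ R\le y\le3R .
\end{equation}

\step{Step 2: conditions \eqref{R} and \eqref{F2}.}
Let $\gamma$ be the average of $\gamma_{R,s}$ over $s\in[\ell/2,\ell]$. It is a probability density,
and $\hat\gamma\ge e^{-2}$ on a set of measure $V(R,\ell)$. Consequently, for each $r>0$,
\[
\int_{\R^n}\gamma^{1+r}\ge c_rV(R,\ell)^r .
\]
For $r\le1$, this follows from the Hausdorff--Young inequality
$\|\hat\gamma\|_{(1+r)/r}\le C\|\gamma\|_{1+r}$. For $r>1$, it follows from the case $r=1$ and
Jensen's inequality $\int\gamma^{1+r}\ge(\int\gamma^2)^r$.

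Take $R=2^i$ in \eqref{low}. For $v^\circ$, we cut the integral into the intervals $[2^{k-1},2^k]$,
$0\le k\le i$, and use the superadditivity of $a\mapsto a^{1+p}$. For all large $i$, we get
\[
\int_{4^i}^{4^{i+1}}\!\!\int_{\R^n}(u^\circ)^{1+q}\ge c\,4^i\,2^{-i(1+q)}V_{ii}^q=c\,2^i\rho_{ii}^q,
\]
\[
\int_{4^i}^{4^{i+1}}\!\!\int_\Omega(v^\circ)^{1+p}
\ge c\,8^i\sum_{k\le i}2^{(k-2i)(1+p)}V_{ik}^p=c\sum_{k\le i}2^{i+k}\rho_{ik}^p .
\]
By \eqref{finite} and \eqref{dyadic}, condition \eqref{R} holds if $\kappa_2=1$, and \eqref{F2}
holds if $\kappa_1=1$. In the last two steps, $\kappa_1=1$.

\step{Step 3: condition \eqref{F3}.}
Consider the ball of $\Omega$ with center $(0,2R)$ and radius $R$. Let $\lambda=CR^{-2}$ be its
first Dirichlet eigenvalue, and $\phi\ge0$ the corresponding eigenfunction with integral $1$. The
semigroup $T_t$ dominates the Dirichlet semigroup of this ball. So, by \eqref{mild} and Jensen's
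inequality, $Y(t):=\int v(R^2+t)\,\phi$ satisfies
\[
Y(t)\ge e^{-\lambda t}Y(0)+\int_0^te^{-\lambda(t-s)}Y(s)^{1+p}\,ds .
\]
The solutions of $Y'=-\lambda Y+Y^{1+p}$ with $Y(0)^p>\lambda$ blow up. Since $v$ is global, we must
have $Y(0)^p\le\lambda$. On the other hand, $Y(0)\ge cH(R)$ for large $R$, by \eqref{lowH}. This
proves \eqref{F3}.

\step{Step 4: condition \eqref{F1}.}
Choose a non-trivial, compactly supported $w_0$ with $0\le w_0\le v(1)$. Let $w$ solve
$\partial_tw=\Delta w+w^{1+p}$ in $\Omega$, with the Dirichlet condition and datum $w_0$. It stays
below $v(1+\cdot)$, so it is global. The Dirichlet heat semigroup preserves the integral in
$L^1(\Omega,y\,dx\,dy)$, and Lemma \ref{prod} applies in this space. For large $t$, the linear
Dirichlet solution is at least $ct^{-(N+1)/2}$ on $\{|x|\le\sqrt t,\ \sqrt t\le y\le2\sqrt t\}$.
This set has weighted measure of order $t^{(N+1)/2}$. The lemma thus gives
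$\int^\infty t^{-(N+1)p/2}dt<\infty$, which is \eqref{F1}.
\end{proof}

\section{Hair trigger effect}\label{S6}

\begin{proof}[Proof of Corollary \ref{hair}]
If the three field conditions hold, extinction follows from Theorem \ref{glob} with
$(\kappa_1,\kappa_2)=(1,0)$, by comparison. Assume now that one of them fails. By comparison, we may
take compactly supported data, and we have $0\le u\le\nu/\mu$ and $0\le v\le1$.

\step{Step 1: a large plateau appears.}
Suppose that $v\le1-\eta$ for all $t\ge2$, with $\eta>0$. Then $\eta^{1/p}(u,v)(2+\cdot)$ is a
non-trivial bounded super-solution of \eqref{sys} with $(\kappa_1,\kappa_2)=(1,0)$. This contradicts
Theorem \ref{blow}. So $\zeta:=1-v$ takes arbitrarily small values at points $(t,X)$ with $t\ge2$.

We have $\partial_t\zeta-\Delta\zeta+\zeta\ge0$ in the field, and
$-\partial_y\zeta+\nu\zeta=\nu-\mu u\ge0$ on its boundary. Hence $\zeta(t)\ge e^{-1}T_1\zeta(t-1)$.
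Fix $R\ge1$, and let $\mathcal B\subset\Omega$ be the ball with center $X+(0,3R)$ and radius $2R$.
The kernel $T_1(X,\cdot)$ has a positive lower bound on $\mathcal B$ that is independent of $X$. So
$\int_{\mathcal B}\zeta(t-1)$ can be made arbitrarily small. Moreover, $v(t)$ lies above the
Dirichlet heat flow of $v(t-1)$ in $\mathcal B$. Taking $R$ large, we see that $v$ exceeds any given
level below $1$ on an arbitrarily large ball, at some time.

\step{Step 2: the plateau invades.}
Fix $\eta\in(0,1)$. For large $R$, minimizing the energy in a ball of radius $R$ of $\R^N$ gives a
radially decreasing solution of $-\Delta\Psi=\Psi^{1+p}(1-\Psi)$, vanishing on the boundary, with
$1-\eta<\Psi(0)<1$ (see \cite{BL}). By Step 1, $v$ lies above a translate of $\Psi$ at some time.
The solution of the Dirichlet problem in $\Omega$ starting from this translate stays below $v$. It
increases, locally uniformly, to a positive steady state. Sliding $\Psi$ and using the strong
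maximum principle, we find that this steady state is at least $1-\eta$ on $\{y\ge R+1\}$.

Let $v_*(X)$ be the lower limit of $v(t,X')$ as $t\to\infty$ and $X'\to X$, and define $u_*$ in the
same way. We have shown that $v_*\ge1-\eta$ on $\{y\ge R+1\}$. Put $a:=\inf_{\overline\Omega}v_*$.
Fatou's lemma in \eqref{mild} gives $u_*\ge\nu a/\mu$. We apply Fatou's lemma again, now to the
representation of $v$ in the strip $0<y<R+1$, with Robin data below and Dirichlet data above. This
gives $v_*\ge\chi(y)$ in the strip, where $\chi$ is the affine function such that
\[
-\chi'(0)+\nu\chi(0)=\nu a,\qquad\chi(R+1)=1-\eta .
\]
If $a<1-\eta$, then $\chi\ge\chi(0)>a$ on $[0,R+1]$, which contradicts the definition of $a$. So
$a\ge1-\eta$ for every $\eta$. Hence $v_*\equiv1$ and $u_*\equiv\nu/\mu$, which is the announced
locally uniform convergence.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alf} M. Alfaro, Fujita blow up phenomena and hair trigger effect: the role of dispersal
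tails, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).
\bibitem{ADT} M. Alfaro, R. Ducasse, S. Tr\'eton, The field-road diffusion model: fundamental
solution and asymptotic behavior, arXiv:2207.01859.
\bibitem{AK} M. Alfaro, O. Kavian, Blow-up phenomena for positive solutions of semilinear diffusion
equations in a half-space: the influence of the dispersion kernel, arXiv:2004.09102.
\bibitem{AW} D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in
population genetics, \emph{Adv. Math.} 30 (1978).
\bibitem{BCRR} H. Berestycki, A.-C. Coulon, J.-M. Roquejoffre, L. Rossi, The effect of a line with
non-local diffusion on Fisher-KPP propagation, arXiv:1506.09046.
\bibitem{BL} H. Berestycki, P.-L. Lions, Some applications of the method of super and subsolutions,
\emph{Lecture Notes in Math.} 782 (1980).
\bibitem{BRR1} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The influence of a line with fast
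diffusion on Fisher-KPP propagation, \emph{J. Math. Biol.} 66 (2013).
\bibitem{BRR2} H. Berestycki, J.-M. Roquejoffre, L. Rossi, Fisher-KPP propagation in the presence of
a line: further effects, \emph{Nonlinearity} 26 (2013).
\bibitem{BRR3} H. Berestycki, J.-M. Roquejoffre, L. Rossi, Biological invasions and epidemics with
nonlocal diffusion along a line, arXiv:2309.08298.
\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions,
\emph{Boll. Unione Mat. Ital.} (8) 1-B (1998).
\bibitem{CQW} C. Cort\'azar, F. Quir\'os, N. Wolanski, A semilinear problem associated to the
space-time fractional heat equation in $\R^N$, arXiv:2405.18612.
\bibitem{DFL} K. Deng, M. Fila, H. A. Levine, On critical exponents for a system of heat equations
coupled in the boundary conditions, \emph{Acta Math. Univ. Comenianae} 63 (1994).
\bibitem{Fuj} H. Fujita, On the blowing up of solutions of the Cauchy problem for
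$u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo} 13 (1966).
\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory
and probability, \emph{Period. Math. Hungar.} 8 (1977).
\bibitem{Hay} K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic
differential equations, \emph{Proc. Japan Acad.} 49 (1973).
\bibitem{Hoc} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy,
\emph{Ann. of Math.} 180 (2014).
\bibitem{IKK} K. Ishige, S. Katayama, T. Kawakami, Fundamental solution to the heat equation with a
dynamical boundary condition, arXiv:2410.08430.
\bibitem{Kap} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations,
\emph{Comm. Pure Appl. Math.} 16 (1963).
\bibitem{KST} K. Kobayashi, T. Sirao, H. Tanaka, On the growing up problem for semilinear heat
equations, \emph{J. Math. Soc. Japan} 29 (1977).
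\bibitem{LM} H. A. Levine, P. Meier, The value of the critical exponent for reaction-diffusion
equations in cones, \emph{Arch. Rational Mech. Anal.} 109 (1990).
\bibitem{Sug} S. Sugitani, On nonexistence of global solutions for some nonlinear integral
equations, \emph{Osaka J. Math.} 12 (1975).
\bibitem{Tre} S. Tr\'eton, Blow-up vs.\ global existence for a Fujita-type Heat exchanger system,
arXiv:2307.00843.
\bibitem{Wei} F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat
equation, \emph{Israel J. Math.} 38 (1981).
\end{thebibliography}

\end{document}
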